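\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\IN}{\operatorname{in}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\A}{\mathbf{A}}

\title{Adjacent Maximal Minors and Descents of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Ho\c{s}ten and
Sullivant on the prime decomposition of the ideal of adjacent
$m\times m$ minors of a generic $m\times n$ matrix. The proof is valid
over every field. We index the components by descent sets of words,
and one chain of inclusions of initial ideals then yields their
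equations, their Gr\"obner bases and their degrees.
\end{abstract}

\section{Introduction}

Fix a field $K$ and integers $1\le m\le n$, and write $X=(x_{ij})$ for
the generic $m\times n$ matrix. The maximal minors of $X$ generate a
prime ideal of $K[X]$ \cite{HE}. Keeping only the \emph{adjacent}
maximal minors, those taken on $m$ consecutive columns, gives an ideal
$I_{mn}(m)$ that usually has many components. Diaconis, Eisenbud and
Sturmfels \cite{DES} found them for $m=2$. For general $m$, Ho\c{s}ten
and Sullivant \cite{HS} introduced mixed determinantal ideals
$P_\Gamma$, indexed by certain sequences of intervals. Their main
theorem \cite[Theorem 3.5]{HS} states that the $P_\Gamma$ are radical,
that $I_{mn}(m)$ is their irredundant intersection, and that they are
prime if $\operatorname{char}K=0$ or $m\le 3$. They conjectured that
the last restriction is unnecessary. Their proof combines a Gr\"obner
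basis computation, two case analyses, a parametrization built on a
poset of intervals, and a perturbation argument over $\mathbb{C}$.

Several later papers bear on this theorem. Mohammadi and Rauh
\cite{MR} extended the decomposition to block adjacent hypergraphs, and
related varieties were studied through matroids in \cite{CGMM}. Seccia
\cite{Se}, building on Knutson's work on Frobenius splitting
\cite{K1}, found Gr\"obner bases for all sums of ideals of minors on
consecutive columns. Her result shows that $P_\Gamma$ is radical, but
not that it is prime. Rank conditions on intervals of columns also
define the interval positroid varieties of Knutson \cite{K2}, whose
geometry rests on that of positroid varieties \cite{KLS}. We expect
that primality in all characteristics can be extracted from that
theory too, so we claim no priority for the statement.

Our aim is to prove the whole theorem, over any field, from first
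principles. Apart from linear algebra we use the Nullstellensatz, the
irreducibility of a vector bundle over an irreducible base, and three
textbook facts \cite{CLO}:
\begin{itemize}
\item polynomials with pairwise coprime leading terms are a Gr\"obner
basis;
\item an ideal with a squarefree initial ideal is radical;
\item elements of an ideal whose leading terms generate its initial
ideal generate the ideal itself.
\end{itemize}
Nothing about determinantal ideals is assumed, not even the primality
of the ideal of all maximal minors.

In Section 2 we translate the sequences $\Gamma$ into descent sets of
words, cover the variety of $I_{mn}(m)$ by one set for each descent
set, and state the theorem. In Section 3 we show that these sets are
irreducible and that their ideals are the $P_\Gamma$. The point is that
the minimal primes of the initial ideal of $I_{mn}(m)$ are indexed by
words. Each word must be accounted for by some component, and only the
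component labelled by its descent set is able to do so.

Some of the ingredients are old. Proposition~\ref{prop:ci} is from
\cite{HS}, where the variety is also covered by a (different) left to
right procedure. Parametrizing a determinantal locus by a vector bundle
is classical \cite[Chapter II]{ACGH}. Lemma~\ref{lem:walk} is a form of
the lattice path description of the initial ideal of maximal minors
\cite{St,HT}. Proving a Gr\"obner basis statement by locating the
coordinate subspaces in a degeneration is an idea we take from
\cite{KM,K1}, and our words play the role of the pipe dreams of
\cite{KM}.

\section{The decomposition}

Put $N=n-m+1$ and $I=I_{mn}(m)$. We write $[a,b]$ for an interval of
integers, and $\A[a,b]$ for the submatrix of an $m\times n$ matrix $\A$
on the columns in $[a,b]\cap[1,n]$. For $j\in[1,N]$, the $j$th
\emph{window} is $W_j=[j,j+m-1]$, and $\Delta_j$ is the minor of $X$ on
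these columns. Thus $I=\langle\Delta_1,\dots,\Delta_N\rangle$.

We use the lexicographic order with
$x_{11}\succ\dots\succ x_{1n}\succ x_{21}\succ\dots\succ x_{mn}$, in
which the leading term of any minor is the product of its diagonal
entries. Set
$$y_{ij}=x_{i,\,i+j-1}\qquad(1\le i\le m,\ 1\le j\le N),$$
so that $\IN(\Delta_j)=y_{1j}y_{2j}\cdots y_{mj}$. A \emph{word} is a
sequence $w=(w_1,\dots,w_N)$ with letters in $[1,m]$. To a word we
attach a prime ideal and a \emph{descent set}:
$$Q_w=\langle y_{w_1,1},\dots,y_{w_N,N}\rangle,\qquad
\Des(w)=\{j\in[1,N-1]: w_j>w_{j+1}\}.$$

\begin{prop}\label{prop:ci}
The ideal $I$ is radical, and $\IN(I)\subseteq Q_w$ for every word $w$.
\end{prop}

\begin{proof}
The monomials $\IN(\Delta_j)$ are pairwise coprime, so they generate
$\IN(I)$. Each is squarefree and lies in every $Q_w$.
\end{proof}

\subsection*{Prime sequences and descent sets}

\begin{defn}[\cite{HS}]
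A \emph{prime sequence} is a list
$\Gamma=\{[a_1,b_1],\dots,[a_k,b_k]\}$ with $0=a_1<\dots<a_k$ and
$b_1<\dots<b_k=n+1$ such that
$$b_i-a_i\ge m\quad(1\le i\le k),\qquad
0\le b_i-a_{i+1}\le m-2\quad(1\le i<k).$$
The ideal $P_\Gamma$ is generated by the maximal minors of the matrices
$X[a_i,b_i]$ for $1\le i\le k$ and $X[a_{i+1},b_i]$ for $1\le i<k$.
\end{defn}

\noindent
(The arXiv version of \cite{HS} prints $b_i-a_i>m$. Its text, examples
and proofs use $b_i-a_i\ge m$, as does \cite{MR}.)

Call a set $D\subseteq[1,N-1]$ \emph{admissible} if it does not contain
$m$ consecutive integers. The conditions on $\Gamma$ say exactly that
the intervals $[a_i,b_i-m]$ are nonempty, start at $0$, end at $N$, and
are separated by gaps of between $1$ and $m-1$ integers. Hence
$$\Gamma\ \longmapsto\ D=[0,N]\setminus\bigcup_i\,[a_i,b_i-m]$$
is a bijection from prime sequences to admissible sets. We write $P_D$
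for $P_\Gamma$, and $G_D$ for the set of minors in its definition.

The \emph{rising runs} and the \emph{falling runs} of $D$ are,
respectively,
$$R_i=[a_i,\,b_i-m+1]\cap[1,N]\qquad\text{and}\qquad
F_i=[b_i-m+1,\,a_{i+1}].$$
The runs $R_1,F_1,R_2,\dots,F_{k-1},R_k$ cover $[1,N]$, each one
starting where the previous one ends. Only $R_1$ and $R_k$ can be
singletons. An index $j\in[1,N-1]$ is in $D$ if $j$ and $j+1$ lie in a
falling run, and is not in $D$ if they lie in a rising run. Therefore
$\Des(w)=D$ if and only if $w$ increases weakly on the rising runs and
decreases strictly on the falling runs. In these terms $G_D$ consists
of the maximal minors of
\begin{equation}\label{eq:runs}
\begin{array}{ll}
X[p,\,q+m-1] & \text{for each rising run }[p,q],\\[2pt]
X[q,\,p+m-1] & \text{for each falling run }[p,q].
\end{array}
\end{equation}
The columns in \eqref{eq:runs} are the union of $W_p,\dots,W_q$ in the
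first case, and their (nonempty) intersection in the second.

\begin{example}\label{ex:runs}
Take $m=4$, $n=9$ and $\Gamma=\{[0,5],[3,7],[5,10]\}$, a case whose
primality is proved in \cite{HS} only in characteristic zero. Here
$N=6$ and $D=\{2,4\}$. The rising runs $[1,2]$, $[3,4]$, $[5,6]$ give
the $4\times4$ minors of $X[1,5]$, $X[3,7]$, $X[5,9]$. The falling runs
$[2,3]$, $[4,5]$ give the $3\times3$ minors of $X[3,5]$, $X[5,7]$.
\end{example}

\subsection*{The main theorem}

For the next definition and lemma let $K$ be algebraically closed.
Given $D=\{d_1<\dots<d_{r-1}\}\subseteq[1,N-1]$, put $d_0=0$ and
$d_r=N$. Cutting the list of windows after each element of $D$ produces
$r$ groups, and we call their unions the \emph{blocks}:
$$B_s=\bigcup_{d_{s-1}<j\le d_s}W_j=[d_{s-1}+1,\ d_s+m-1]
\qquad(1\le s\le r).$$

\begin{defn}\label{def:V}
For admissible $D$, let $V_D$ be the set of $\A\in K^{m\times n}$ for
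which there are row vectors $h_1,\dots,h_r\in K^m$ such that
\begin{enumerate}
\item[(a)] $h_s$ annihilates the columns of $\A$ indexed by $B_s$, for
each $s$;
\item[(b)] for each $c\in[1,n]$, the vectors $h_s$ with $c\in B_s$ are
linearly independent.
\end{enumerate}
Let $\pp_D$ be the ideal of all polynomials that vanish on $V_D$.
\end{defn}

In Example~\ref{ex:runs} the blocks are $[1,5]$, $[3,7]$ and $[5,9]$,
and (b) asks that $h_1,h_2,h_3$ be independent.

\begin{lemma}\label{lem:cover}
The variety $\mathcal V(I)$ is the union of the sets $V_D$ with $D$
admissible. Consequently $I=\bigcap_D\pp_D$.
\end{lemma}

\begin{proof}
Every window lies in a block and (b) forces $h_s\neq0$, so
$V_D\subseteq\mathcal V(I)$.

Conversely, let $\A\in\mathcal V(I)$. Put $d_0=0$. As long as
$d_{s-1}<N$, let $d_s\le N$ be the largest integer for which
$\A[d_{s-1}+1,d_s+m-1]$ has rank less than $m$, and choose $h_s\ne0$
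annihilating this submatrix. We have $d_s>d_{s-1}$ because the adjacent
minors vanish on $\A$. The process therefore ends with $d_r=N$, and (a)
holds for $D=\{d_1,\dots,d_{r-1}\}$. We claim that
\begin{equation}\label{eq:indep}
h_s,\dots,h_t\text{ are independent whenever }
s\le t\text{ and }d_{t-1}<d_s+m .
\end{equation}
Indeed, let $s\le u<t$. By the maximality of $d_u$, the vector $h_u$
does not annihilate column $d_u+m$. But each $h_v$ with $u<v\le t$
does, since $d_{v-1}<d_u+m\le d_v+m-1$. So $h_u$ is not in the span of
$h_{u+1},\dots,h_t$. As $h_t\neq 0$, the claim follows.

If $B_s$ and $B_t$ are the first and last blocks containing $c$, then
$d_{t-1}<c<d_s+m$, so \eqref{eq:indep} gives (b). If
$d_s,\dots,d_{s+m-1}\in D$ were consecutive integers, then
\eqref{eq:indep} with $t=s+m$ would give $m+1$ independent vectors in
$K^m$. Thus $D$ is admissible and $\A\in V_D$. The last assertion
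follows from the Nullstellensatz, since $I$ is radical.
\end{proof}

\begin{thm}\label{thm:main}
Over any field $K$, the ideals $P_\Gamma$ are prime and
$$I_{mn}(m)=\bigcap_\Gamma P_\Gamma ,$$
where $\Gamma$ ranges over all prime sequences. This intersection is
irredundant.
\end{thm}

\begin{proof}
Suppose first that $K$ is algebraically closed. In the next section we
show that $\pp_D$ is prime (Proposition~\ref{prop:irred}), that
$\pp_D=P_D$ (Theorem~\ref{thm:gb}), and that no $P_D$ contains another
(Corollary~\ref{cor:inc}). An intersection of finitely many pairwise
incomparable primes is irredundant, so Lemma~\ref{lem:cover} gives the
theorem.

For general $K$, every ideal $J$ of $K[X]$ satisfies
$J\overline K[X]\cap K[X]=J$. Contracting from $\overline K[X]$
therefore gives both the primality and the decomposition. An inclusion
between two of the $P_\Gamma$ over $K$ would persist over
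$\overline K$, so there is none.
\end{proof}

\section{The ideals $P_\Gamma$ are prime}

In this section $K$ is algebraically closed, of any characteristic, and
$D$ and $E$ denote admissible sets. From Section 2 we use the
definitions, Proposition~\ref{prop:ci} and Lemma~\ref{lem:cover}.

\subsection*{Irreducibility}

\begin{prop}\label{prop:irred}
The ideal $\pp_D$ is prime and contains $P_D$.
\end{prop}

\begin{proof}
A column index lies in at most $m$ windows, hence in at most $m$
blocks. So the tuples $h=(h_1,\dots,h_r)$ satisfying (b) form a
nonempty open subset $U$ of $(K^m)^r$, and $U$ is irreducible. For
$h\in U$, condition (a) is a system of $\sum_s|B_s|$ linear equations
in the entries of $\A$. Each equation involves a single column, and by
(b) those involving the same column are independent. The system thus
has constant rank, and the pairs $(h,\A)$ satisfying (a) and (b) form a
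vector bundle over $U$. This bundle is irreducible, hence so is its
image $V_D$, and $\pp_D$ is prime.

Now let $\A\in V_D$. For a rising run $[p,q]$, the windows
$W_p,\dots,W_q$ lie in one block, so $\A[p,q+m-1]$ has rank less than
$m$. For a falling run $[p,q]$, they belong to $q-p+1$ different
groups, whose blocks all contain $[q,p+m-1]$. The $m-(q-p)$ columns of
$\A[q,p+m-1]$ are then annihilated by $q-p+1$ independent vectors. They
lie in a space of dimension $m-(q-p)-1$, so they are dependent. By
\eqref{eq:runs}, all minors in $G_D$ vanish on $\A$.
\end{proof}

\subsection*{From leading terms to words}

\begin{lemma}\label{lem:walk}
Let $(z_{ic})$ be an $e\times(e+l)$ matrix of distinct variables, with
$e\ge1$ and $l\ge0$. Let $T$ be a set of variables containing a factor
of each product $z_{1c_1}\cdots z_{ec_e}$ with $c_1<\dots<c_e$. Then
there are row indices $i_0\le\dots\le i_l$ with $z_{i_t,\,i_t+t}\in T$
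for all $t\in[0,l]$.
\end{lemma}

\begin{proof}
Start with $(i,t)=(1,0)$. If $z_{i,i+t}\in T$, record $i_t=i$ and
increase $t$ by one. Otherwise increase $i$ by one. Repeat until $t>l$
or $i>e$. The column index $i+t$ grows at every step. So if we reached
$i>e$, we would have met an entry outside $T$ in each row, in strictly
increasing columns, contrary to the hypothesis. Hence we reach $t>l$.
\end{proof}

Let $M_D$ be the ideal generated by the leading terms of the minors in
$G_D$.

\begin{lemma}\label{lem:word}
If $T$ is a set of variables with $M_D\subseteq\langle T\rangle$, then
$Q_w\subseteq\langle T\rangle$ for some word $w$ with $\Des(w)=D$. In
particular:
\begin{enumerate}
\item[(i)] some word has descent set $D$;
\item[(ii)] if $M_D\subseteq Q_v$ for a word $v$, then $\Des(v)=D$;
\item[(iii)] $\bigcap_{\Des(w)=D}Q_w\subseteq M_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose letters $w_j$ with $y_{w_j,j}\in T$ on each run
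separately, applying Lemma~\ref{lem:walk} with $l=q-p$ to the matrices
in \eqref{eq:runs}. For a rising run $[p,q]$, use $X[p,q+m-1]$. Here
$z_{i,i+t}=y_{i,\,p+t}$, and the letters $w_{p+t}=i_t$ satisfy
$w_p\le\dots\le w_q$. For a falling run $[p,q]$, use the transpose of
$X[q,p+m-1]$. Here $z_{i,i+t}=y_{i+t,\,q-t}$, and the letters
$w_{q-t}=i_t+t$ satisfy $w_p>\dots>w_q$.

An index shared by two consecutive runs has now received two letters.
Keep the larger one where a rising run is followed by a falling run,
and the smaller one where a falling run is followed by a rising run. On
any run this can only raise the letter at the high end and lower the
letter at the low end, so all the inequalities survive. The resulting
word has $\Des(w)=D$ and $Q_w\subseteq\langle T\rangle$.

For (i), let $T$ consist of all the variables. For (ii), let $T$
consist of the generators of $Q_v$, and note that $Q_w\subseteq Q_v$
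forces $w=v$. For (iii), let $\mu$ be a monomial outside $M_D$ and let
$T$ be the set of variables not dividing $\mu$. The generators of $M_D$
are squarefree and do not divide $\mu$, so
$M_D\subseteq\langle T\rangle$. The word $w$ obtained above has
$\mu\notin Q_w$. This proves (iii), both sides being monomial ideals.
\end{proof}

\subsection*{Equations of the components}

\begin{thm}\label{thm:gb}
We have $P_D=\pp_D$. The minors in $G_D$ are a Gr\"obner basis of this
ideal, and $\IN(P_D)=\bigcap_{\Des(w)=D}Q_w$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:irred} gives $M_E\subseteq\IN(\pp_E)$ for every
$E$. Let $w$ be any word. By Lemma~\ref{lem:cover} and
Proposition~\ref{prop:ci},
$$\prod_E\IN(\pp_E)\ \subseteq\ \IN\Bigl(\bigcap_E\pp_E\Bigr)
\ =\ \IN(I)\ \subseteq\ Q_w .$$
Since $Q_w$ is prime, it contains $\IN(\pp_E)$ for some $E$. It then
contains $M_E$, and Lemma~\ref{lem:word}(ii) shows that $E=\Des(w)$.
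Applying this to all words with descent set $D$, and using
Lemma~\ref{lem:word}(iii), we get
$$M_D\ \subseteq\ \IN(\pp_D)\ \subseteq\ \bigcap_{\Des(w)=D}Q_w
\ \subseteq\ M_D .$$
So equality holds throughout. Thus $G_D$ is a Gr\"obner basis of
$\pp_D$, and in particular it generates $\pp_D$.
\end{proof}

\begin{cor}\label{cor:inc}
If $P_E\subseteq P_D$, then $E=D$.
\end{cor}

\begin{proof}
Choose $w$ with $\Des(w)=D$ by Lemma~\ref{lem:word}(i). Then
$M_E\subseteq\IN(P_D)\subseteq Q_w$, and Lemma~\ref{lem:word}(ii) gives
$E=\Des(w)=D$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The same
description also gives the degrees of the components and their number.
The latter is equivalent to the recurrence in \cite[Theorem 3.6]{HS}.

\begin{cor}
The ideal $P_D$ has codimension $N$, and its degree is the number of
words with descent set $D$. The number of minimal primes of $I_{mn}(m)$
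is the number of compositions of $N$ into parts of size at most $m$.
\end{cor}

\begin{proof}
Passing to the initial ideal preserves codimension and degree, and the
$Q_w$ are distinct linear primes of codimension $N$. For the count,
send $D$ to the list of differences between successive elements of
$[0,N]\setminus D$. This is a bijection from admissible sets to the
stated compositions.
\end{proof}

\begin{example}
For $I_{36}(3)$ the $3^4=81$ words are shared among seven minimal
primes as follows.
$$\begin{array}{|l|c|c|}
\hline
\Gamma & D & \text{degree}\\ \hline
\{[0,7]\} & \emptyset & 15\\
\{[0,3],[2,7]\} & \{1\} & 15\\
\{[0,4],[3,7]\} & \{2\} & 21\\
\{[0,5],[4,7]\} & \{3\} & 15\\
\{[0,3],[3,7]\} & \{1,2\} & 3\\
\{[0,4],[4,7]\} & \{2,3\} & 3\\
\{[0,3],[2,5],[4,7]\} & \{1,3\} & 9\\ \hline
\end{array}$$
\end{example}

\end{document}
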